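\documentclass[reqno,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\eps}{\varepsilon}

\title[]{Straightening asymptotically holomorphic extensions of $C^3$ interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

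\begin{document}
\begin{abstract}
Consider a $C^3$ interval map whose critical points have integer order and whose periodic points are repelling. We prove that each of its asymptotically holomorphic extensions of order three is topologically conjugate to a real polynomial on a complex neighbourhood of the interval. The number of critical points and the combinatorics are arbitrary. In particular, the Fatou--Julia--Sullivan and straightening theorems of Clark, de Faria and van Strien hold for every infinitely renormalizable $C^3$ map of this kind. We also show that the order three cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}

Rational maps have no wandering domains \cite{Su}, and smooth interval maps with non-flat critical points have no wandering intervals \cite{MMS,dMvS,vSV}. The two theories meet in the study of real polynomials. When all critical points are real, complex bounds show that a connected Julia set is locally connected \cite{LvS,KSS,CvST}. For a real analytic interval map, a complex structure near the interval is provided by the pruned polynomial-like maps of \cite{CvS2}.

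A map $f$ that is only $C^r$ still has an extension $F$ to the plane which is \emph{asymptotically holomorphic of order $r$}: its complex dilatation is $O(|\im z|^{r-1})$, see \cite{GSS2}. Such extensions have been used to prove complex bounds \cite{CvST} and quasisymmetric rigidity \cite{CvS} for $C^3$ maps. Their own dynamics is harder to describe. The iterates of $F$ are not uniformly quasiregular, so neither Montel's theorem nor quasiconformal deformations apply.

Clark, de Faria and van Strien \cite{CdFvS} treated $C^{3+\alpha}$ unimodal maps that are infinitely renormalizable of bounded type. They proved that deep renormalizations of $F$ have only repelling cycles, are topologically conjugate to polynomials, and have locally connected Julia sets. They expected a similar result for general $C^{3+\alpha}$ maps with finitely many critical points of integer order. We prove this, with $\alpha=0$ and without passing to a renormalization. Precise definitions are in \S\ref{sec:class}.

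\begin{mtheorem}
Let $f\colon I\to I$ be a $C^3$ map with $f(\partial I)\subset\partial I$ and with finitely many critical points, all interior and of integer order. Assume that every periodic point of $f$ is repelling. Then for every asymptotically holomorphic extension $F$ of $f$ of order three there is a neighbourhood $W\subset\C$ of $I$ with the following properties.
\begin{enumerate}
\item There are a real polynomial $P$, with only real critical points, and a homeomorphism $H$ between complex neighbourhoods of $I$ and of $\K_P\cap\R$, such that $H\circ F=P\circ H$ on $W$.
\item Every periodic orbit of $F$ in $W$ is repelling.
\item The set $\K_W$ of points whose orbits stay in $W$ has empty interior, and every continuum in $\K_W$ is locally connected. In particular, no wandering domain has its orbit in $W$.
\end{enumerate}
\end{mtheorem}

Here $\K_P$ is the filled Julia set. The hypothesis on the periodic points of $f$ is plainly needed for (2). It can be dropped for deep renormalizations, and the result contains the Main Theorem of \cite{CdFvS}.

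\begin{theorem}\label{thm:ren}
Let $f$ be a $C^3$ interval map with finitely many critical points, all of integer order. Suppose that $f$ is infinitely renormalizable at a critical point $c$, with arbitrary periods $q_n$, and let $F$ be an asymptotically holomorphic extension of order three. For all large $n$ there are Jordan domains $U_n\Subset V_n$ containing $c$ such that:
\begin{enumerate}
\item $G=F^{q_n}\colon U_n\to V_n$ is a quasiregular polynomial-like map, of degree $d$ if $c$ is the only critical point and has order $d$;
\item every periodic point in the filled Julia set $\K_G$ is repelling;
\item $\K_G$ equals the Julia set $\partial\K_G$;
\item $G$ is topologically conjugate to a polynomial near $\K_G$, and has no wandering domains;
\item $\K_G$ is connected and locally connected.
\end{enumerate}
\end{theorem}

The bound $O(|\im z|^2)$ on the dilatation $\mu_F$ cannot be relaxed by any unbounded factor, even when $f$ is a polynomial.

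\begin{theorem}\label{thm:sharp}
Let $\Lambda\colon(0,1]\to[1,\infty)$ be decreasing and unbounded. There is an infinitely renormalizable real quadratic polynomial with an extension $F$ to $\C$ that is $C^r$ for every $r<3$, satisfies $|\mu_F(z)|\le|\im z|^2\Lambda(|\im z|)$ near $\R$, and has attracting cycles in every neighbourhood of the postcritical set. Assertions (2), (3) and (4) of Theorem~\ref{thm:ren} fail for every renormalization of $F$.
\end{theorem}

This example has unbounded combinatorics. We do not determine the least order that suffices for maps of bounded type.

\subsection{The class of maps}\label{sec:class}

We write $z=x+iy$, and call a map \emph{symmetric} if it commutes with complex conjugation. A critical point $c$ of $f$ has \emph{integer order} $d\ge2$ if $f=f(c)\pm\psi^d$ near $c$ for a $C^3$ diffeomorphism $\psi$.

\begin{definition}\label{def:order}
A symmetric $C^1$ diffeomorphism $\psi$, defined near a real point, is \emph{of order three} if $\psi|_\R$ is $C^3$ and
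\begin{equation}\label{eq:order}
\|D\psi(z)-Dp_t(z)\|\le C|z-t|^2\qquad(t\in\R),
\end{equation}
where $p_t$ is the quadratic Taylor polynomial of $\psi|_\R$ at $t$, viewed as a holomorphic map. A symmetric extension $F$ of $f$ to a neighbourhood of $I$ is \emph{asymptotically holomorphic of order three} if near each $a\in I$ it has the form $f(a)\pm\psi^d$, with $d\ge1$, $\psi$ of order three and $\psi(a)=0<\psi'(a)$.
\end{definition}

It suffices to check \eqref{eq:order} for $t=x$. By Taylor's formula it holds for every symmetric $C^3$ diffeomorphism with $\bar\partial\psi=O(y^2)$. The extensions used in \cite{GSS2,CvST} are of this kind. Lemma~\ref{lem:class} shows that the maps of \cite{CdFvS} are also covered.

\subsection{Outline}

As in \cite{CdFvS}, the starting point is expansion of the hyperbolic metric off the real line. The main external input is the theorem on complex bounds from \cite{CvST}. We recall it in \S\ref{sec:bounds}, and use it to find pullbacks of bounded order along real orbits and pseudo-orbits. In \S\ref{sec:metric} we find one analytic change of coordinate after which $F$ expands $|dz|/|y|$ near all of $I$. This replaces the $C^2$ bounds of \cite{CdFvS}, and it is what removes the assumptions of bounded type and $\alpha>0$. In \S\ref{sec:expansive} we show that an orbit near $I$ is determined by its itinerary, in the two cases we need. In \S\ref{sec:conj} we extend $F$ to an expanding branched covering and conjugate it to a polynomial. Theorem~\ref{thm:sharp} is proved in \S\ref{sec:sharp}.

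\section{Real and complex bounds}\label{sec:bounds}

\subsection{Extensions of order three}

\begin{lemma}\label{lem:class}
(i) Compositions of extensions of order three are of order three.

(ii) A symmetric quasiregular $C^2$ map $F$, defined near $I$ and satisfying $|\mu_F|\le C|y|^{2+\alpha}$ with $0<\alpha<1$, is of order three.
\end{lemma}

\begin{proof}
(i) Diffeomorphisms of order three are closed under composition. So we need only show that $\tilde\phi(z)=\phi(z^d)^{1/d}$ is of order three if $\phi$ is and $\phi(0)=0<\phi'(0)$. This is clear for holomorphic $\phi$, so we may assume that $\phi$ has the $2$-jet of the identity at $0$. Then $D\tilde\phi=\mathrm{Id}+O(|z|^{2d})$, and on $\R$ we have $\tilde\phi''=O(|x|^{2d-1})$ and $\tilde\phi'''=O(|x|^{2d-2})$. Hence $\tilde\phi|_\R$ is $C^3$, and \eqref{eq:order} holds for $|z-t|\ge|t|/4d$. For the other $z$, rescale by $t$. Near $w=1$ the map $\phi(t^dw)/t^d$ is $O(t^{2d})$-close to the identity, with constant $O(t^{2d})$ in \eqref{eq:order}. The same is then true of its conjugate by $z^d$, and scaling back gives the constant $O(t^{2d-2})$.

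(ii) By Stoilow factorization, $F=f(a)\pm\psi^d$ near $a$, where $\psi$ is symmetric and quasiconformal with $\mu_\psi=\mu_F$. As $\psi^{-1}$ is H\"older, the first two derivatives of $\psi$ are $O(|y|^{-M})$ off $\R$, for some $M$. Let $u$ be $\psi$ minus a holomorphic polynomial with bounded coefficients, and let $B$ be the disc of radius $|y|/2$ about $z$. Differentiate the Cauchy--Pompeiu formula on $B$ and split the singular integral at radius $|y|^{M+2}$. This gives
\begin{equation}\label{eq:interior}
\|Du(z)\|\le C\big(|y|^{-1}\sup_B|u|+\log(1/|y|)\sup_B|\bar\partial\psi|+y^2\big).
\end{equation}
Since $\bar\partial\psi=\mu_F\,\partial\psi$, finitely many applications yield $D\psi=O(1/|y|)$.

If $\bar\partial\psi=O(|y|^\beta)$ with $\beta>0$ not an integer, expanding the Cauchy kernel at a real point $t$ gives $\psi(z)=q_t(z)+O(|z-t|^{1+\beta})$, uniformly in $t$, with $q_t$ a holomorphic polynomial. We may take $\beta=1+\alpha$, and \eqref{eq:interior} then shows that $D\psi$ is bounded. So we may take $\beta=2+\alpha$. Thus $\psi|_\R$ is $C^{3+\alpha}$, and \eqref{eq:interior} for $u=\psi-q_x$ gives \eqref{eq:order}. Finally $\psi'(a)\ne0$ by the Teichm\"uller--Wittich--Belinskii theorem \cite[\S V.6]{LV}.
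\end{proof}

\subsection{Real dynamics}

Until \S\ref{sec:renproof}, $f$ and $F$ are as in the Main Theorem. Let $b$ be the number of critical points, $\Delta(z)$ the distance from $z$ to the critical set, and $B(x,r)=(x-r,x+r)$. Real points just outside $I$ move away from $I$. A \emph{pullback} of an interval $T$ is a component of some $f^{-n}(T)$. An open interval $T$ is \emph{nice} if the orbit of $\partial T$ avoids $T$; any two of its pullbacks are then nested or disjoint. We use three facts.

\begin{enumerate}
\item[(R1)] The maximal length of an interval containing no critical point of $f^n$ tends to $0$ as $n\to\infty$. All pullbacks of $T$ are uniformly short if $T$ is short enough \cite[Ch.~IV]{dMvS}, \cite{vSV}.
\item[(R2)] If $T\subset I$ is short and $f^n$ maps $T'$ diffeomorphically onto $T$, then $f^n$ has bounded distortion on the preimage of the middle half of $T$ \cite[Theorem~C]{vSV}, \cite{LS}.
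\item[(R3)] Each interval $J\subset I$ has iterates $f^k(J),f^{k+p}(J),f^{k+2p}(J),\dots$ whose union is an interval containing infinitely many periodic points. Hence preperiodic points that are not precritical are dense.
\end{enumerate}

To see (R3), note that two iterates of $J$ meet, since $J$ does not wander. If the resulting invariant interval had finitely many periodic points, each of its orbits would converge to a cycle. It would then land on that cycle, which is repelling. But there are only countably many preperiodic points. For the last assertion, only finitely many cycles meet a critical orbit.

\subsection{Orbits, traces and chains}

A \emph{lap} is the closure of a component of $I$ minus the critical set. Near $I$, the set $F^{-1}(\R)$ cuts the closed upper half-plane $\Hb$ into sectors. There is one over each lap, and $d-2$ more at each critical point of order $d$. The \emph{base} $L_i$ of the $i$-th sector is this lap or this critical point, and $M_i=f(L_i)$. The \emph{branch} $g_i$ embeds a neighbourhood of $M_i$ in $\Hb$ into the sector, and $F\circ g_i$ is the identity or complex conjugation. The labels and the bases depend only on $f$.

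An \emph{orbit} with \emph{itinerary} $(i_k)$ is a sequence with $z_k=g_{i_k}(z_{k+1})$ for $k\ge0$. A \emph{trace} for this itinerary is a sequence $\xi_k\in L_{i_k}$ such that $f(\xi_k)$ is the point of $M_{i_k}$ nearest to $\xi_{k+1}$. Every itinerary has a trace, by compactness. It is unique by (R1), because $f$ maps the interval between two traces monotonically into the next such interval.

We call $k$ a \emph{jump} if $\xi_{k+1}\ne f(\xi_k)$. In that case $\xi_k$ is a critical point. If the jump is small, the point $\hat\xi_k=g_{i_k}(\xi_{k+1})$ lies on one of the arcs $\arg\psi=\pi j/d$, $0<j<d$. A trace is \emph{exact} if it has no jumps, and \emph{broken} if it has infinitely many and their sizes tend to $0$. In this section and in \S\ref{sec:expansive}, all traces are of one of these two kinds. An orbit \emph{follows} $\xi$ if it has the same itinerary and $|z_k-\xi_k|\le\eps$ for all $k$. The small constant $\eps$ will not depend on $\xi$.

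The \emph{chain} of an open interval $T\ni\xi_n$ is defined as follows. Put $T_n=T$, and let $T_k$ be the component of $f^{-1}(T_{k+1})$ containing $\xi_k$, as long as $f(\xi_k)\in T_{k+1}$. If this condition fails, the chain \emph{breaks} at $k$ and stops. Its \emph{order} is the number of $k<n$ for which $T_k$ contains a critical point. If $T$ is nice and $n$ is the first visit to $T$, the $T_k$ are disjoint, so the order is at most $b$.

A sequence of chains is \emph{good} if the orders are bounded and
\begin{itemize}
\item $|T_0|\to0$, when $\xi$ is exact;
\item the chains break at times tending to infinity, when $\xi$ is broken.
\end{itemize}
Chains of bounded order with $n\to\infty$ are good. Indeed, for fixed $k$ the interval $T_k$ consists of boundedly many intervals without critical points of $f^{n-k}$. So $|T_k|\to0$ by (R1), and the chain cannot pass a given jump.

We call a critical point $c$ \emph{persistently recurrent} if $\omega(c)$ is minimal, contains $c$, and every nice interval has only finitely many diffeomorphic pullbacks that meet $\omega(c)$. This implies persistent recurrence in the sense of \cite{CvST}. For true orbits, dichotomies like the next one are well known; compare \cite{BM,KSS}.

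\begin{lemma}\label{lem:dich}
Let $\Omega$ be the set of limit points of a trace $\xi$. One of the following holds.
\begin{enumerate}
\item[(A)] For all small $\rho>0$ there is a good sequence of chains of intervals $B(\xi_n,\rho)$ with $n\to\infty$. These intervals lie in $I$ unless $\xi$ is eventually periodic.
\item[(B)] $\Omega=\omega(c)$ for a persistently recurrent critical point $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Omega$ is compact and forward invariant. Suppose first that it is minimal. If it contains no critical point, (A) follows from (R1). Otherwise, if (B) fails, some nice interval $T$ has diffeomorphic pullbacks $Q$ that meet $\Omega$ and have arbitrarily large depth $m$. Let $k$ be the first visit of $\xi$ to $Q$. There are no jumps during the next $m$ steps, so $\xi_{k+m}\in T$, and the chain has order at most $b$. By minimality $\Omega\cap\partial T=\emptyset$. So $\xi_{k+m}$ stays away from $\partial T$, and (A) holds.

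Now suppose that $\Omega$ properly contains a minimal set $\Omega_0$. By (R3) there is a finite invariant set $E\supset\partial I$, without precritical points, such that $\xi$ visits infinitely often some component $T$ of $I\setminus E$ with $\overline T\cap\Omega_0=\emptyset$. No $\xi_k$ lies in $E$, since an exact trace is not eventually periodic here and a broken trace consists of precritical points.

The trace makes arbitrarily long excursions outside $T$. Given $m$, let $k$ be least with $\xi_k,\dots,\xi_{k+m-1}\notin T$, and let $n$ be the next visit to $T$. The intervals $T_k,\dots,T_n$ of its chain are disjoint. So are those with index at most $k$. Indeed, if $T_i\subset T_j$ with $i<j\le k$, then $T_{i+t}\subset T_{j+t}$ for $t\le n-j$, and an excursion of length $m$ begins at time $i+k-j<k$. Hence the order is at most $2b$.

Let $n'\ge n$ be least with $\operatorname{dist}(\xi_{n'},E)\ge\rho$. For small $\rho$ it exists, since there are no jumps near $E$ and the cycles in $E$ are repelling. The chain of $B(\xi_{n'},\rho)$ avoids $E$, so it lies in $T$ at time $n$. Between times $n$ and $n'$ it contains no critical point, by (R1). This gives (A).
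\end{proof}

\subsection{Complex bounds}

A closed interval $J\ni c$ is \emph{periodic} of period $s$ if its first $s$ iterates have disjoint interiors, $f^s(J)\subset J$ and $f^s(\partial J)\subset\partial J$. Its \emph{cycle} consists of the pullbacks of $J$ along these iterates. We use the following part of \cite[Theorem~1.2]{CvST}.

\begin{theorem}[Clark, van Strien and Trejo]\label{thm:cb}
There is an extension $F_0$ of $f$ of order three with the following property. Let $c$ be persistently recurrent, or a critical point at which $f$ is infinitely renormalizable, and let $\Omega=\omega(c)$. There is $\varrho>0$ such that the following hold, with $F_0$ restricted to any given neighbourhood of $I$.
\begin{enumerate}
\item[(i)] Suppose $f$ is not infinitely renormalizable at $c$. There are arbitrarily short nice intervals $T$ about a critical point in $\Omega$, and symmetric Jordan domains $V$ with $V\cap\R=T$, as follows. The set $\Omega\cap T$ lies in a disc $V^-$ with $\md(V\setminus V^-)\ge\varrho$. If $x\in\Omega\cap T$ first returns to $T$ at time $s$, then $F_0^s$ maps a disc $U_x\ni x$ properly onto $V$, and $\md(V\setminus U_x)\ge\varrho$.
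\item[(ii)] Suppose $f$ is infinitely renormalizable at $c$, and $J\ni c$ is periodic of large period $s$. Then $f^s|_J$ extends to a symmetric $2$-quasiregular polynomial-like map $F_0^s\colon U\to V$, with $\md(V\setminus U)\ge\varrho$ and $\operatorname{diam}V\le|J|/\varrho$. Each $F_0^k(U)$, $0\le k<s$, contains only the critical points of the corresponding interval in the cycle of $J$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:box}
In case (B) there are a critical point $c\in\Omega$, a constant $R$, and symmetric Jordan domains $V\ni c$ with $T=V\cap\R$ arbitrarily short, with the following property. If $x\in\Omega\cap T$ first returns to $T$ at time $s$, then $F_0^s$ maps a disc $U_x\ni x$ properly onto $V$. This disc lies within distance $R$ of $c$ in the hyperbolic metric of $V$, and the pullback of $T$ along $x,\dots,f^s(x)$ has order at most $b$.
\end{lemma}

\begin{proof}
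In case (i) this is immediate from the moduli bounds. In case (ii) put $G=F_0^s$ and $T^m=G^{-m}(V)\cap\R$. If $\Omega\cap T^2\subset J$, the domains $G^{-2}(V)$ and $U_x=G^{-3}(V)$ will do, because $G$ has bounded degree and dilatation.

Suppose instead that $w\in(\Omega\cap T^2)\setminus J$. Then $w$ lies in another interval $J'$ of the cycle. The map $G$ is monotone on each component of $T^1\setminus J$, and all points there escape, by (R1). Since $f^s(J')\subset J'$, the points $w,f^s(w),f^{2s}(w)$ move strictly monotonically away from $J$. The endpoint of $J'$ nearest to $J$ must be fixed by $G$, so it is an endpoint of $J$.

It follows that $f^{s/2}$ interchanges $J$ and $J'$, and their union lies in a periodic interval of period $s/2$. Under $f^{s/2}$, each point of $\Omega$ alternates between two intervals of the cycle of $J$, so three successive iterates are never monotone. The inclusion $\Omega\cap T^2\subset J$ therefore holds for the periodic interval of period $s/2$.
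\end{proof}

\begin{proposition}\label{prop:times}
Let $\xi$ be in case (B). Let finitely many orbits $\zeta$ of $F_0$ follow $\xi$, with $\liminf_k\max_\zeta|\zeta_k-\xi_k|=0$. For each domain $V$ of Lemma~\ref{lem:box} there is a time $n$ at which $\xi_n$ and all the $\zeta_n$ are within hyperbolic distance $R$ of $c$ in $V$. The times can be chosen so that, as $|T|\to0$, the chains of $T\ni\xi_n$ form a good sequence.
\end{proposition}

\begin{proof}
Say that $m$ is \emph{linked} to $m'<m$ if $\xi_m\in T$, its chain reaches time $m'$, and $T_{m'}$ contains a point $x\in\Omega\cap T$ with first return time $m-m'$. Then $\xi_{m'}\in U_x\subset V$. Moreover $\zeta_m\in V$ implies $\zeta_{m'}\in U_x$. Indeed, the pullbacks $V_k$ of $V$ along the orbit of $x$ are symmetric discs near $I$ with $V_k\cap\R=T_k$. The set $V_{k+1}\cap\Hb$ is connected and contains $f(\xi_k)$, so by path lifting the branch with label $i_k$ maps it into $V_k$.

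Choose times tending to infinity along which $\xi$ and all the $\zeta$ converge to one point of $\Omega$. The orbit of this point visits $T$ twice. So there are arbitrarily large $m$ that are linked to an earlier time and have $\zeta_m\in V$. From such an $m$, follow links backwards as far as possible, and let $n$ be the time reached. Then $\xi_n$ and the $\zeta_n$ lie in some $U_x$.

Let $j\le n$ be least such that $T_j$ contains a point $x\in\Omega$. The orbit of $x$ first enters $T$ at time $n-j$, since otherwise $n$ would be linked to an earlier time. As $\Omega$ is minimal, $T_j,\dots,T_n$ is the final part of a pullback as in Lemma~\ref{lem:box}, so it has order at most $b$. By (R1) there is $n_0$, independent of the short interval $T$, such that for $k\ge n_0$ any critical point in $T_k$ belongs to $\Omega$. So the whole chain has order at most $n_0+b$.

Finally, all pullbacks of $T$ become short as $|T|\to0$. In particular neither the links nor the chain can pass a given jump.
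\end{proof}

\section{Expanding the hyperbolic metric}\label{sec:metric}

Let $p(z,t)=|y|/|z-t|^2$ be the Poisson kernel, and let $\ell(A)=\min_{|v|=1}|Av|$. For a symmetric map $\Phi$, non-real $z$ and real $t$, put
\[
\E_\Phi(z)=\log\frac{\ell(D\Phi(z))\,|y|}{|\im\Phi(z)|},\qquad
\J_\Phi(z,t)=\log\frac{p(z,t)}{p(\Phi(z),\Phi(t))\,|\Phi'(t)|}.
\]
Thus $\E_\Phi>0$ means that $\Phi$ expands $|dz|/|y|$, and $\J_\Phi\ge0$ is Julia's inequality for its inverse. Under composition $\J$ is additive. So is $\E$ when one factor is holomorphic, and it is superadditive in general. Both vanish for real M\"obius maps. We write $S$ for the Schwarzian derivative.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] For a holomorphic diffeomorphism $\varphi$,
\[
\E_\varphi=-\tfrac13S\varphi(x)\,y^2+O(|y|^3),\qquad \J_\varphi=-\tfrac16S\varphi(t)|z-t|^2+O(|z-t|^3).
\]
\item[(b)] For a diffeomorphism of order three, $\E=O(y^2)$ and $\J=O(|z-t|^2)$.
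\item[(c)] For $Q(z)=z^d$, $d\ge2$, there is $a>0$ with $\E_Q\ge ay^2/|z|^2$, and with $\J_Q\ge a|z-t|^2/\max(|z|,t)^2$ whenever $t>0$ and $0<\arg z<\pi/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda(u,v)=\log\frac{\varphi(u)-\varphi(v)}{u-v}$, so that $\partial_u\partial_v\lambda=S\varphi/6$ on the diagonal. Both quantities are mixed second differences of $\lambda$:
\[
2\E_\varphi=\lambda(z,z)+\lambda(\bar z,\bar z)-2\lambda(z,\bar z),\qquad
-\J_\varphi=\lambda(t,t)+\lambda(z,\bar z)-\lambda(z,t)-\lambda(t,\bar z).
\]

(b) After composing with a M\"obius map we have $D\psi(\zeta)=\mathrm{Id}+O(|\zeta-x|^2)$. Integrate along the segments $[x,z]$ and $[t,z]$.

(c) Write $z=te^{s+i\theta}$. Then $\E_Q=\log|d\sin\theta/\sin d\theta|\ge a\sin^2\theta$, and
\[
e^{-\J_Q}=\frac{d\sin d\theta}{\sin\theta}\cdot\frac{\cosh s-\cos\theta}{\cosh ds-\cos d\theta}.
\]
This function extends continuously to the compact set $\max(|z|,t)=1$, $0\le\theta\le\pi/d$. It is less than $1$ for $z\neq t$, by Julia's lemma in the interior and by inspection on the boundary. Near $z=t$ use (a) and $SQ<0$.
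\end{proof}

So $F$ gains near the critical points and may lose $O(y^2)$ elsewhere. The next lemma spreads the gain over $I$. The use of a cohomological inequality to produce a negative Schwarzian derivative goes back to Graczyk, Sands and \'Swi\c atek \cite{GSS1} in the unimodal case; see also \cite{Ko,vSV}. We need it with arbitrary constants.

\begin{lemma}\label{lem:cohom}
For all $a,A>0$ there is a polynomial $w$, positive on $I$, such that
\[
w(f(x))f'(x)^2-w(x)+a\Delta(x)^{-2}>A\qquad(x\in I).
\]
\end{lemma}

\begin{proof}
Let $x$ be neither precritical nor preperiodic, and write $x_k=f^k(x)$. We claim that there are $\kappa>0$ and pairs $(n,r)$ with $r\to0$ such that
\begin{equation}\label{eq:claim}
|Df^n|\ge\kappa r^{-1}\,\Delta\circ f^n\quad\text{on }B(x,r).
\end{equation}
By Lemma~\ref{lem:dich} and Proposition~\ref{prop:times}, for some small $\kappa$ there is a good sequence of chains of intervals $B=B(x_n,\kappa\Delta(x_n))$.

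We can lower the order of such a chain at the cost of a bounded change in $\kappa$. Let $j<n$ be the last time at which $T_j$ contains a critical point $c$. If $f^{n-j}(c)$ is not in the middle half of $B$, replace $B$ by its middle half. Otherwise (R2) gives $T_{j+1}\supset B(x_{j+1},\kappa_1|x_{j+1}-f(c)|)$. Hence $T_j\supset B(x_j,\kappa_2\Delta(x_j))$, and we replace $n$ by $j$. The new chain lies inside the old one. After boundedly many steps the order is zero. Then (R2) gives \eqref{eq:claim}, with $r$ a small multiple of $\Delta(x_n)/|Df^n(x)|$.

Suppose the lemma fails. Then for each $M$, no continuous $w\ge0$ satisfies the inequality with $\min(a\Delta^{-2},M)$ in place of $a\Delta^{-2}$. By the Hahn--Banach theorem there is a probability measure against which the left side integrates to at most $A$, for every such $w$. Scale $w$ and let $M\to\infty$. We obtain a probability measure $m$ with
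\[
\int (w\circ f)\,f'^2\,dm\le\int w\,dm\quad(w\ge0),\qquad\int\Delta^{-2}\,dm\le A/a .
\]
The first inequality extends to Borel functions and can be iterated. So $m$ has no atoms at precritical or preperiodic points, and
\[
\int|Df^n|^2\,(\Delta\circ f^n)^{-2}\,dm\le A/a\qquad(n\ge0).
\]
By \eqref{eq:claim}, $\liminf_{r\to0}m(B(x,r))/r=0$ for $m$-almost every $x$. This is impossible for a nonzero finite measure on $\R$.
\end{proof}

\begin{proposition}\label{prop:normal}
Given $A>0$, there are $a>0$ and a real analytic diffeomorphism $\varphi$, defined near $I$, such that $\tilde F=\varphi\circ F\circ\varphi^{-1}$ satisfies
\begin{align}
\E_{\tilde F}(\varphi(z))&\ge(A+a\Delta(z)^{-2})\,y^2,\label{eq:E}\\
\J_{\tilde F}(\varphi(z),\varphi(t))&\ge A|z-t|^2.\label{eq:J}
\end{align}
Here $z$ is close to $I$. In \eqref{eq:J}, $t$ is not critical, and $z$ is close to $t$ and in the sector over its lap. The same $\varphi$ can be used for $F_0$. The Schwarzian derivative of $\tilde F|_\R$ is bounded above by a negative constant.
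\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} there are $a,C>0$ such that both extensions satisfy
\[
\E\ge(2a\Delta(z)^{-2}-C)y^2,\qquad \J\ge\big(2a\max(\Delta(z),\Delta(t))^{-2}-C\big)|z-t|^2 .
\]
Choose $w$ so that $u=(w\circ f)f'^2-w$ satisfies $u+a\Delta^{-2}>6(A+C+1)$. The equation $v''=wv/2$ has a positive solution on $I$. So the quotient of two suitable solutions is a diffeomorphism $\varphi$ with $S\varphi=-w$. By Lemma~\ref{lem:local}(a), conjugation by $\varphi$ adds $(u(x)/3+o(1))y^2$ to $\E$ and $(u(t)/6+o(1))|z-t|^2$ to $\J$.

Near the critical points the singular term dominates the bounded function $u$. Elsewhere $\Delta(z)$ is asymptotic to $\Delta(x)$, respectively to $\Delta(t)$. This gives both inequalities. The last assertion follows from \eqref{eq:J} by letting $z$ tend to a real point and then to $t$.
\end{proof}

\section{Recurrence and expansivity}\label{sec:expansive}

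Let $d_\HH$ be the hyperbolic distance in $\HH$, and $d_T$ that in $\C_T=\C\setminus(\R\setminus T)$. We first compare $F$ with the extension $F_0$ for which complex bounds are known.

\begin{lemma}\label{lem:shadow}
If $A$ is large and $\eps$ is small, every non-real orbit of $\tilde F$ that follows a trace stays within hyperbolic distance $1$ of an orbit of $\tilde F_0$ with the same itinerary.
\end{lemma}

\begin{proof}
We work in the original coordinate, with the metric $\varphi^*(|dz|/y)=(1+o(1))|dz|/y$. Locally $F=v\pm\psi^d$ and $F_0=v\pm\psi_0^d$, with $\psi=\psi_0$ on $\R$. By \eqref{eq:order}, $\psi_0^{-1}(\psi(z))=z+O(y^3)$. So the branch of $F_0$ with label $i_k$ sends $z_{k+1}$ to a point within distance $C(\im z_k)^2$ of $z_k$, where $C$ does not depend on $A$.

By \eqref{eq:E}, this branch contracts the closed unit ball about $z_{k+1}$ by the factor $\exp(-Ae^{-5}(\im z_k)^2)$ or better. For $A$ large it therefore maps this ball into the unit ball about $z_k$. Intersect the nested images.
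\end{proof}

Fix such an $A$, replace $F$ and $F_0$ by their conjugates, and drop the tildes. The conjugates are of order three by Lemma~\ref{lem:class}, and Lemma~\ref{lem:box} is conformally invariant.

\begin{lemma}\label{lem:pull}
Given $N$ and $R$, there is $R'$ with the following property. Let a non-real orbit $z$ follow $\xi$. Let $T\ni\xi_n$ be short, with a chain of order at most $N$, and suppose $d_T(\xi_n,z_n)\le R$. If $\xi$ is exact, then $d_{T_0}(\xi_0,z_0)\le R'$. If the chain breaks at $k$, then $d_\HH(\hat\xi_j,z_j)\le R'$ for some jump $j\ge k$ that does not depend on $z$.
\end{lemma}

\begin{proof}
The pullback consists of boundedly many steps of the following two kinds. We write $R$ for the bound available at the start of a step.

\emph{A diffeomorphic stretch from time $m$ back to time $j$.} Let $T'_m\subset T_m$ be the set of real points within distance $R+1$ of $\xi_m$, and pull it back along the chain. The angle $\int_{T'_m}p(z_m,t)\,dt$ is bounded below in terms of $R$. By \eqref{eq:J}, it does not decrease under pullback. So $z_j$ is at bounded distance from $T'_j$ in $\C_{T'_j}\subset\C_{T_j}$. Since $Sf<0$, the hyperbolic length of $T'_j$ in $T_j$ is at most that of $T'_m$ in $T_m$. Hence $d_{T_j}(\xi_j,z_j)$ is bounded.

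\emph{One step from time $j+1$ to time $j$, near a critical point $c$.} Extend $\psi$ to a symmetric quasiconformal homeomorphism of $\C$. Then $F$ agrees near $c$ with a fixed quasiregular map $\Phi=v\pm\psi^d$ of the plane. Let $B$ be the hyperbolic ball of radius $R+1$ about $\xi_{j+1}$ in $\C_{T_{j+1}}$.

Suppose that $j$ is not a jump, or that $v\in B$. Then $f(\xi_j)$ and $z_{j+1}$ lie in the connected set $B\cap\Hb$, so $\xi_j$ and $z_j$ lie in one component of $\Phi^{-1}(B)$. The map $\Phi\colon\Phi^{-1}(\C_{T_{j+1}})\to\C_{T_{j+1}}$ is a proper map between discs, of fixed degree and dilatation. So this component has bounded hyperbolic diameter in $\Phi^{-1}(\C_{T_{j+1}})\subset\C_{T_j}$, and we continue.

Suppose that $j$ is a jump and $v\notin B$. This is the case if the chain breaks at $j$. The component of $\Phi^{-1}(B)$ containing $\hat\xi_j$ is mapped homeomorphically onto $B$. The points in it with real image lie on the non-real arc through $\hat\xi_j$. So it is contained in $\HH$. It contains $z_j$, so $d_\HH(\hat\xi_j,z_j)$ is bounded, and we stop.
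\end{proof}

\begin{theorem}\label{thm:exp}
If $\eps$ is small, the following hold.
\begin{enumerate}
\item[(a)] The only orbit that follows an exact trace is the trace itself.
\item[(b)] At most one non-real orbit follows a given broken trace and has $|z_k-\xi_k|\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $z$ follow the exact trace $\xi$. If some $z_k$ is real, then $z=\xi$, by (R1) and because real points outside $I$ move away. So assume that $z$ is non-real. The set of all triples (itinerary, exact trace, orbit following it) is compact. Hence $\im z_k$ is bounded below whenever $|z_k-\xi_k|$ is. In particular $d_{B(\xi_k,\rho)}(\xi_k,z_k)$ is bounded in $k$, for each $\rho>0$.

We claim that $\liminf|z_k-\xi_k|=0$. Otherwise $p(z_k,\xi_k)$ is bounded above and below, and \eqref{eq:J} gives $|Df^m(\xi_k)|\le Ce^{-\eta m}$ for all $k,m$ and some $\eta>0$. The iterates of a small interval about $\xi_0$ then shrink to points, contrary to (R1).

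We now have a good sequence of chains with $d_T(\xi_n,z_n)$ bounded. In case (A) this is clear. In case (B), apply Proposition~\ref{prop:times} to the orbit $\zeta$ given by Lemma~\ref{lem:shadow}. It satisfies $|\zeta_k-\xi_k|\le3|z_k-\xi_k|$, and both $V$ and $\HH$ are contained in $\C_T$. By Lemma~\ref{lem:pull}, $|z_0-\xi_0|\le C|T_0|\to0$, a contradiction.

(b) Let $z,z'$ be two such orbits. In the same way we get one good sequence of chains that serves for both. By Lemma~\ref{lem:pull} there are infinitely many jumps $j$ at which $z_j$ and $z_j'$ are within distance $R'$ of $\hat\xi_j$. The sequence $D_k=d_\HH(z_k,z'_k)$ is nondecreasing by \eqref{eq:E}, so $D_k\le2R'$ for all $k$.

At each of these jumps, the geodesic from $z_{j+1}$ to $z'_{j+1}$ pulls back to a path within distance $3R'$ of $\hat\xi_j$. There $y/\Delta(z)$ is bounded below. So \eqref{eq:E} gives $D_j\le\lambda D_{j+1}$ with a fixed $\lambda<1$. Hence $D_0=0$.
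\end{proof}

\begin{corollary}\label{cor:stable}
For each small $\eps$ there is $\delta>0$ with the following property. Let $\xi$ be an exact trace, and let $z_n\in\Hb$ satisfy $|z_n-\xi_n|\le\delta$. Then $z_k=g_{i_k}(z_{k+1})$ is defined and satisfies $|z_k-\xi_k|\le\eps$ for $0\le k<n$. Moreover $|z_0-\xi_0|\to0$ uniformly as $n\to\infty$.
\end{corollary}

\begin{proof}
By (a) and compactness, for each $\eta>0$ there is $m(\eta)$ such that $|z_k-\xi_k|\le\eps$ for $j\le k\le j+m(\eta)$ implies $|z_j-\xi_j|\le\eta$. Choose $\eta$ so that one backward step takes distance $\eta$ to distance at most $\eps$. Choose $\delta$ so that the first $m(\eta)$ backward steps stay within $\eta$. Now use backward induction.
\end{proof}

These two results are unaffected by the change of coordinate, so they hold for every $F$ as in the Main Theorem.

\section{Conjugacy to a polynomial and local connectivity}\label{sec:conj}

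\subsection{The polynomial}

The next result is classical when all critical points are turning points \cite[Ch.~II]{dMvS}. We adapt the fixed point method used there so as to include inflection points. Take $I=[-1,1]$.

\begin{proposition}\label{prop:poly}
There are a real polynomial $P$ with only repelling cycles and $\K_P\cap\R=I$, and an increasing homeomorphism $h$ of $I$ with $h\circ f=P\circ h$. The map $h$ sends the critical points of $f$ onto those of $P$ and preserves their orders.
\end{proposition}

\begin{proof}
Let $Z\subset I$ be a countable completely invariant set containing $\partial I$ and all critical and periodic points. For $0<\tau<1/2$ let $\mathcal H_\tau$ be the set of $h\colon Z\to I$ with $h(\pm1)=\pm1$ and $h-\tau\,\mathrm{id}$ nondecreasing. It is convex, and compact for pointwise convergence.

For $h\in\mathcal H_\tau$ there is a unique real polynomial $P_h$ with the following properties. It agrees with $f$ on $\partial I$, its critical points lie in $I$ and have the same sequence of orders as those of $f$, and its critical values are the points $h(f(c))$. To construct it, glue half-planes according to the sectors of $f$ and uniformize. By uniqueness and compactness, $P_h$ depends continuously on $h$. Define $\mathcal Th=P_h^{-1}\circ h\circ f$ lap by lap. The Schauder--Tychonoff theorem gives $h_\tau\in\mathcal H_\tau$ with
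\[
h_\tau=(1-\tau)\mathcal Th_\tau+\tau\,\mathrm{id}.
\]
Along a sequence $\tau\to0$ we have $h_\tau\to h$ and $P_{h_\tau}\to P$, with $P\circ h=h\circ f$ on $Z$.

For an interval $J$ with endpoints in $Z$, let $|J|_\tau>0$ be the increment of $h_\tau$ over $J$. The $P_{h_\tau}$ have bounded coefficients. Hence $|f(J)|_\tau\le C|J|_\tau$, and $|f(J)|_\tau\le C|J|^2_\tau$ if $J$ contains a critical point. Suppose that $|J|_\tau\to0$. By (R3) we may assume that the endpoints of $J$ are periodic. By (R1) there is a common period $q$ such that $J$ contains a critical point of $f^q$. Since $f^q(J)\supset J$, we get $|J|_\tau\le C'|J|^2_\tau$, a contradiction. Thus $h$ is strictly increasing, and the critical points of $P$ are the $h(c)$, with the right orders.

Non-real cycles of $P$ are repelling by the Schwarz lemma, since the critical values are real. No critical point is periodic. So a real non-repelling cycle would attract some $h(c)$ with infinite orbit. Then, for some $q$ and all large $n$, the distinct points $f^n(c)$ and $f^{n+q}(c)$ would lie in the same open lap, contrary to (R1).

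So all cycles of $P$ are repelling, and real points outside $I$ escape. By (R1) for $P$, its real precritical points are dense in $I$. They lie in $h(Z)$, so $h$ extends to a homeomorphism.
\end{proof}

\subsection{An expanding branched covering}

A \emph{global model} of $F$ is a symmetric branched covering $G\colon\overline U\to\overline V$ between closed Jordan domains, with $V$ convex and $I\subset U\Subset V$, such that:
\begin{itemize}
\item $G=F$ near $I$, $G$ has no other critical points, and real points outside $I$ escape;
\item the branches $\hat g_i\colon V^+\to V^+$ of $G$, where $V^+=\overline V\cap\Hb$, shorten paths in the metric $|dz|/y$, by a definite factor on each compact subset of $V^+\setminus\R$.
\end{itemize}
By the Schwarz lemma, $P$ restricted to the preimage of a large disc is a global model of itself. We now build one for $F$, in the coordinate of \S\ref{sec:expansive}. For an interval $M$, let $D(M)\subset\Hb$ be the closed half-disc with diameter $M$.

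\begin{lemma}\label{lem:extend}
Let $g$ be the branch over a lap $L$, and let $M=f(L)$. The germ of $g$ along $M$ extends to an embedding $\tilde g$ of a neighbourhood of $D(M)$ in $\Hb$ into $\Hb$. This embedding strictly contracts the hyperbolic metric, and $\tilde g(D(M))\subset D(L)$.
\end{lemma}

\begin{proof}
After a reflection we may assume that $f$ is increasing on $L$.

\emph{Step 1: removing the critical points.} Suppose that the left endpoint $c$ of $L$ is critical, with $F=v+\psi^d$ near $c$. For $\delta>0$ let
\[
\gamma(w)=v+\big((w-v)^{1/d}+\delta\big)^d-\delta^d .
\]
This embeds $\Hb$ in itself, is holomorphic in $\HH$, and is real on $[v,\infty)$. Near $c$ we have $\gamma\circ F=v+(\psi+\delta)^d-\delta^d$, which extends across $c$ as a diffeomorphism of order three.

Fix a small $\eta>0$ and take $\delta\le\eta$. Near the part of $L$ within distance $\eta$ of $c$, Lemma~\ref{lem:local}(b),(c) give $\E_{\gamma\circ F}\ge y^2$, and the Schwarzian derivative is negative there. On the image of the rest of $L$, $S\gamma\to0$ uniformly as $\delta\to0$. So for small $\delta$, Proposition~\ref{prop:normal} and Lemma~\ref{lem:local}(a) give the same properties there, with a smaller constant.

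Do the same at the right endpoint if it is critical. We obtain $g=\Psi^{-1}\circ\Gamma$ near $M$, where $\Gamma$ is an embedding of $\Hb$ in itself that is holomorphic in $\HH$. The map $\Psi$ is a diffeomorphism of order three near a compact interval $L'$ containing $L$ in its interior. It satisfies $S\Psi<0$ and $\E_\Psi\ge ay^2$ for some $a>0$. By the Schwarz lemma, $\Gamma(D(M))\subset D(\Psi(L))$.

\emph{Step 2: extending $\Psi$.} Let $m_x$ be the M\"obius map with the same $2$-jet as $\Psi$ at $x$. Following the idea of Ahlfors and Weill \cite{AW}, define on $L'\times[0,\infty)$
\[
\Theta_0(x+iy)=m_x(x+i\sigma),\qquad\sigma=y+\kappa y^3,\qquad0<\kappa<\tfrac12\min|S\Psi| .
\]
We have $\partial_tm_t(z)=\frac12S\Psi(t)(z-t)^2m_t'(z)$. So $\Theta_0$ keeps the horizontal and vertical directions orthogonal, and stretches them in the hyperbolic metric by
\[
\big(1+\tfrac12|S\Psi(x)|\sigma^2\big)\,y/\sigma\qquad\text{and}\qquad y\sigma'/\sigma .
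\]
Both factors exceed $1$, and after decreasing $a$ we have $\E_{\Theta_0}\ge ay^2$ for small $y$.

Let $\Theta=\chi\Psi+(1-\chi)\Theta_0$. Here the cutoff $\chi(y)\in[0,1]$ equals $1$ near $0$, vanishes for $y\ge y_0$, and satisfies $|y\chi'|\le\eta'$. After division by $m_x'(z)$, both $D\Psi$ and $D\Theta_0$ are $\mathrm{Id}+O(y^2)$, and $\Psi-\Theta_0=O(y^3)$. Up to $O(\|E\|^2)$, the quantity $\ell(\mathrm{Id}+E)-1$ is the least eigenvalue of the symmetric part of $E$, which is concave in $E$. Also $\im\Theta$ is linear in $\Theta$. Therefore $\E_\Theta\ge(a-C\eta')y^2-O(y^4)$ for $y\le y_0$. For small $\eta'$ and $y_0$, $\Theta$ is thus an expanding local diffeomorphism.

\emph{Step 3: inverting $\Theta$.} Choose a compact interval $L''$ with $L\subset\operatorname{int}L''$ and $L''\subset\operatorname{int}L'$. Since $S\Psi<0$, the map $m_x^{-1}\circ\Psi$ has derivative at most $1$ on $L'$, so $m_x(\infty)\notin\Psi(L')$. Hence $\Theta_0$ maps the two vertical sides of the strip to geodesics that miss $D(\Psi(L''))$. If $y_0$ is small, their images under $\Theta$ also miss it.

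As $\Theta$ expands, all paths of finite hyperbolic length in this half-disc lift. So $\Psi^{-1}$ continues to an inverse branch of $\Theta$ on it, which is injective and contracting. Put $\tilde g=\Theta^{-1}\circ\Gamma$.

Let $z\in D(M)$ and $t\in\operatorname{int}M$. The half-disc is convex, so $d_\HH(\tilde g(z),\tilde g(t+is))\le d_\HH(z,t+is)$. Letting $s\to0$ gives $p(\tilde g(z),g(t))\,g'(t)\ge p(z,t)$. Integrating over $M$, we find that $\tilde g(z)$ sees $L$ under an angle of at least $\pi/2$. That is, $\tilde g(z)\in D(L)$.
\end{proof}

\begin{proposition}\label{prop:model}
$F$ has a global model.
\end{proposition}

\begin{proof}
If the base of $g_i$ is a point, put $\tilde g_i=g_i$. Let $V$ be a large symmetric square, and let $M_i^\eta$ be the closed $\eta$-neighbourhood of $M_i$ in $\R$. We define an embedding $\pi_i$ of $V^+$ in two stages.

First contract the real part, keeping $y$ fixed. Use the map of $\overline V\cap\R$ onto $M_i^{2\eta}$ that is the identity on $M_i^\eta$ and affine on the two remaining intervals. Next take a M\"obius coordinate $re^{i\theta}$ in which $D(M_i^{2\eta})$ is the quadrant $\theta\le\pi/2$. Replace each $\theta>\pi/2$ by $\pi/2+\kappa(\theta-\pi/2)$, with $\kappa$ so small that the image lies within $\eta$ of this half-disc. Neither stage increases hyperbolic lengths. The map $\pi_i$ is the identity near $M_i$. On the part of $\R$ beyond an endpoint $v$ of $M_i$, it depends only on $v$ and on the side.

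Put $\hat g_i=\tilde g_i\circ\pi_i$. The sets $D(L_i)$ meet only at critical points. So for small $\eta$, the discs $\hat g_i(V^+)$ meet only near critical points, where the $\tilde g_i$ are the branches of $F$. There, consecutive discs share one boundary arc, on which their parametrizations agree, and other pairs share only the critical point.

The union of these discs and their mirror images is therefore a closed Jordan domain $\overline U\subset V$. The $\hat g_i$ are the branches of a symmetric branched covering $G\colon\overline U\to\overline V$, equal to $F$ near $I$. Real points outside $I$ escape, because both $f$ and $\pi_i^{-1}$ move them away from $I$.
\end{proof}

\subsection{Shrinking of tiles}

A \emph{tile} of level $n$ of a global model is a set $\hat g_{i_0}\circ\dots\circ\hat g_{i_{n-1}}(V^+)$.

\begin{proposition}\label{prop:tiles}
For any global model, the maximal diameter of the tiles of level $n$ tends to zero.
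\end{proposition}

\begin{proof}
The \emph{fibre} $X$ of an itinerary is the intersection of its tiles. By compactness it suffices to show that each fibre is a point. Let $X_k$ be the fibre of the $k$-th shift, so that $X_k=\hat g_{i_k}(X_{k+1})$. We use the path metric that $|dz|/y$ induces on $V^+\setminus\R$.

\emph{Case 1: $X$ meets $\R$.} The trace $\xi$ is then exact, and $\xi_k$ is the only real point of $X_k$. Suppose that $z_0\in X$ is non-real. Take $\eps$ so small that $\hat g_i=g_i$ within $\eps$ of $M_i$, and let $\delta$ be given by Corollary~\ref{cor:stable}. By compactness, $\im z_n$ is bounded below when $|z_n-\xi_n|>\delta$. So each $z_n$ is at bounded hyperbolic distance from a point $\zeta$ with $|\zeta-\xi_n|\le\delta$, namely $z_n$ itself or $\xi_n+i\delta$. The pullbacks of these points to time $0$ stay at bounded hyperbolic distance from $z_0$. But they converge to the real point $\xi_0$, a contradiction.

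We may now assume that no $X_k$ meets $\R$.

\emph{Case 2: $\limsup\im z_k>0$ for some $z_0\in X$.} Along a subsequence, the shifted itineraries converge to one whose fibre contains a non-real point. By Case 1 that fibre misses $\R$, and hence so does one of its tiles. Infinitely many $X_k$ lie in this tile. The hyperbolic diameters of the $X_k$ are nondecreasing, so they are bounded. They grow by a definite factor at each visit to the tile, so they are all zero.

\emph{Case 3: $\im z_k\to0$ for all $z_0\in X$.} By Case 1, every limit of the shifted itineraries has an exact trace, and its fibre is one real point. Traces are unique, so they depend continuously on the itinerary. Hence the trace $\xi$ of our itinerary satisfies $|z_k-\xi_k|\to0$, and its jumps tend to $0$. There are infinitely many jumps, since otherwise $\xi_k\in X_k$ for large $k$. So $\xi$ is broken. Theorem~\ref{thm:exp}(b), applied from a late time on, shows that $X$ is a point.
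\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $G\colon\overline U\to\overline V$ be a global model of $F$, and let $P$ and $h$ be as in Proposition~\ref{prop:poly}. Regard $P\colon\overline U{}'\to\overline V{}'$ as a global model, with branches $\hat g_i'$. Proposition~\ref{prop:tiles} applies to both maps.

Choose a homeomorphism $H_0\colon V^+\to V'^+$ that equals $h$ on $I$, maps real points to real points, and satisfies $H_0\circ\hat g_i=\hat g_i'\circ H_0$ on $\partial V\cap\Hb$. Define
\[
H_{n+1}=\hat g_i'\circ H_n\circ\hat g_i^{-1}\ \text{ on }\hat g_i(V^+),\qquad H_{n+1}=H_0\ \text{ elsewhere}.
\]
Since $h$ matches the critical values, these are homeomorphisms equal to $h$ on $I$. For $m\ge n$, the map $H_m$ agrees with $H_n$ outside the tiles of level $n$, and sends each such tile onto the corresponding tile of $P$. Hence $H_n$ and $H_n^{-1}$ converge uniformly. The limit $H$, extended by symmetry, conjugates $G$ to $P$. This proves (1), on any small neighbourhood $W$ of $I$ on which $G=F$.

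A periodic orbit in $W$ is either contained in $I$ or disjoint from $\R$. In the first case it is repelling by hypothesis, since $F$ is conformal on $\R$. In the second it is repelling by \eqref{eq:E}. This proves (2).

The filled Julia set $\K_G$ is a nested intersection of closed discs, so it is a full continuum. Every tile contains escaping points, so $\K_G$ has empty interior. The continuum $\K_G\cap\Hb$ is the union of its images under the compositions of $n$ branches, and these images are uniformly small. By Sierpi\'nski's criterion $\K_G$ is locally connected. It is therefore a dendrite, and so is each of its subcontinua. Since $\K_W\subset\K_G$, this proves (3).
\end{proof}

\subsection{Renormalizations}\label{sec:renproof}

\begin{proof}[Proof of Theorem~\ref{thm:ren}]
The periods of the non-repelling cycles of $f$ are bounded \cite{MMS}, \cite[Ch.~IV]{dMvS}. So if $J\ni c$ is a periodic interval of large period $s$, the map $f^s|_J$ satisfies the hypotheses of the Main Theorem. By Lemma~\ref{lem:class}, $F^s$ is an extension of it of order three.

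Let $F_0$ be the extension of $f^s|_J$ given by Theorem~\ref{thm:cb}. Near $J$, both $F^s$ and $F_0$ are conjugate to the same polynomial $P$, by maps that agree on $J$. For large $n$, Theorem~\ref{thm:cb}(ii) gives a polynomial-like restriction of $F_0^{q_n/s}$. Its filled Julia set is connected, and all its intermediate domains lie where the conjugacies are defined. Transport it to $F^s$ and to $P$. We obtain $G\colon U_n\to V_n$ as in (1), topologically conjugate to a holomorphic polynomial-like map. The straightening theorem \cite{DH} gives the conjugacy in (4). The remaining assertions follow from parts (2) and (3) of the Main Theorem.
\end{proof}

\section{The order three is optimal}\label{sec:sharp}

Just before a saddle-node bifurcation, a real polynomial has a cycle at a small height $y$ whose multiplier has modulus $1+O(y^2)$. We perturb such cycles at infinitely many levels of renormalization.

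\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $\Lambda(y)\le\log(e/y)$. We choose nested closed renormalization windows $\mathcal W_n$, of periods $q_n$, in the family $P_a(z)=z^2+a$.

Given $\mathcal W_n$, let $a_*\in\mathcal W_n$ be the parameter that corresponds to $-7/4$ under tuning. Then $P_{a_*}$ has a real cycle of period $3q_n$ whose points are double fixed points of $P_{a_*}^{3q_n}$. Windows of arbitrarily large period accumulate at $a_*$.

Let $a$ be near $a_*$, and suppose that $P_a$ has no real non-repelling cycle. One of the double points then splits into a non-real pair $p_n,\bar p_n$, because of two nearby real fixed points one would be non-repelling. Put $y_n=\im p_n>0$. Locally
\[
P_a^{3q_n}(z)-z=(z-p_n)(z-\bar p_n)u(z),
\]
with $u$ symmetric, holomorphic and uniformly bounded. The multiplier is $1+2iy_nu(p_n)$, and $\im u(p_n)=O(y_n)$. So its modulus is at most $1+C_ny_n^2$, where $C_n$ does not depend on $a$.

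Choose $\mathcal W_{n+1}\subset\mathcal W_n$ so close to $a_*$ that three conditions hold for these parameters. First, $\Lambda(2y_n)\ge nC_n$. Second, the cycle $O_n$ of $p_n$ is within $1/n$ of the cycle of periodic intervals of period $q_n$. Third, the other points of $O_n$ are at distance more than $y_n$ from $p_n$ and $\bar p_n$.

Take $a\in\bigcap\mathcal W_n$ and $P=P_a$. This map is infinitely renormalizable, so it has no real non-repelling cycle. The cycles $O_n$ converge to the postcritical set. Let $B_n$ be the disc of radius $y_n/2$ about $p_n$. After passing to a subsequence, the $B_n$ and their mirror images are disjoint, and contain no points of the chosen cycles other than the $p_n$.

Let $\chi$ be a smooth function, supported in $|z|<1/2$ and equal to $1$ near $0$. Define
\[
\psi(z)=z-2C_ny_n^2\,\chi\big((z-p_n)/y_n\big)(z-p_n)\qquad(z\in B_n),
\]
extend it symmetrically, and let it be the identity elsewhere. On $B_n$,
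\[
\|D^k(\psi-\mathrm{id})\|\le K\,y_n^{3-k}\Lambda(2y_n)/n\qquad(0\le k\le3),
\]
with $K$ absolute. So, after discarding finitely many $n$, the map $\psi$ is a $C^r$ diffeomorphism for every $r<3$, and $|\mu_\psi|\le y^2\Lambda(|y|)$. The map $F=P\circ\psi$ agrees with $P$ on $\R$. It has $O_n$ as a cycle, with multiplier of modulus at most $(1-2C_ny_n^2)(1+C_ny_n^2)<1$.

The domain of any renormalization $G$ of $F$ is a neighbourhood of the postcritical set of $G$. So for large $n$, part of $O_n$ is an attracting cycle in $\K_G$, and (2) and (3) fail. This cycle does not attract the critical point, whose orbit is real. By Fatou's theorem, $G$ is not conjugate to a polynomial near $\K_G$, so (4) fails as well.
\end{proof}

\begin{thebibliography}{CdFvS}

\bibitem[AW]{AW} L.~Ahlfors and G.~Weill, A uniqueness theorem for Beltrami equations, \emph{Proc. Amer. Math. Soc.} \textbf{13} (1962), 975--978.

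\bibitem[BM]{BM} A.~Blokh and M.~Misiurewicz, Wild attractors of polymodal negative Schwarzian maps, \emph{Comm. Math. Phys.} \textbf{199} (1998), 397--416.

\bibitem[CdFvS]{CdFvS} T.~Clark, E.~de Faria and S.~van Strien, Dynamics of asymptotically holomorphic polynomial-like maps, arXiv:1804.06122. Published as: Asymptotically holomorphic methods for infinitely renormalizable $C^r$ unimodal maps, \emph{Ergodic Theory Dynam. Systems} \textbf{43} (2023).

\bibitem[CvS1]{CvS} T.~Clark and S.~van Strien, Quasisymmetric rigidity in one-dimensional dynamics, arXiv:1805.09284.

\bibitem[CvS2]{CvS2} T.~Clark and S.~van Strien, Conjugacy classes of real analytic one-dimensional maps are analytic connected manifolds, preprint, 2023.

\bibitem[CvST]{CvST} T.~Clark, S.~van Strien and S.~Trejo, Complex bounds for real maps, \emph{Comm. Math. Phys.} \textbf{355} (2017), 1001--1119; arXiv:1310.8338.

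\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, On the dynamics of polynomial-like mappings, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{18} (1985), 287--343.

\bibitem[GSS1]{GSS1} J.~Graczyk, D.~Sands and G.~\'Swi\c atek, La d\'eriv\'ee schwarzienne en dynamique unimodale, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{332} (2001), 329--332.

\bibitem[GSS2]{GSS2} J.~Graczyk, D.~Sands and G.~\'Swi\c atek, Decay of geometry for unimodal maps: negative Schwarzian case, \emph{Ann. of Math.} \textbf{161} (2005), 613--677.

\bibitem[Ko]{Ko} O.~Kozlovski, Getting rid of the negative Schwarzian derivative condition, \emph{Ann. of Math.} \textbf{152} (2000), 743--762.

\bibitem[KSS]{KSS} O.~Kozlovski, W.~Shen and S.~van Strien, Rigidity for real polynomials, \emph{Ann. of Math.} \textbf{165} (2007), 749--841.

\bibitem[LV]{LV} O.~Lehto and K.~I.~Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

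\bibitem[LvS]{LvS} G.~Levin and S.~van Strien, Local connectivity of the Julia set of real polynomials, \emph{Ann. of Math.} \textbf{147} (1998), 471--541.

\bibitem[LS]{LS} S.~Li and W.~Shen, An improved real $C^k$ Koebe principle, \emph{Ergodic Theory Dynam. Systems} \textbf{30} (2010), 1485--1494.

\bibitem[MMS]{MMS} M.~Martens, W.~de Melo and S.~van Strien, Julia--Fatou--Sullivan theory for real one-dimensional dynamics, \emph{Acta Math.} \textbf{168} (1992), 273--318.

\bibitem[dMvS]{dMvS} W.~de Melo and S.~van Strien, \emph{One-dimensional Dynamics}, Springer, 1993.

\bibitem[vSV]{vSV} S.~van Strien and E.~Vargas, Real bounds, ergodicity and negative Schwarzian for multimodal maps, \emph{J. Amer. Math. Soc.} \textbf{17} (2004), 749--782.

\bibitem[Su]{Su} D.~Sullivan, Quasiconformal homeomorphisms and dynamics I, \emph{Ann. of Math.} \textbf{122} (1985), 401--418.

\end{thebibliography}
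\end{document}
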